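\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\qedsymbol}{{\bf Q.E.D.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

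\title[Symplectic leaves in compact symmetric spaces]{A short proof of the
Foth--Lu theorem on symplectic leaves in compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Foth and Lu determined the dimensions and the parameters of the symplectic
leaves of a natural Poisson structure on a compact symmetric space. We give a
short proof of their theorem. The dimensions come from the kernel of a linear
projection, and the parameters from uniqueness in the Bruhat decomposition.
\end{abstract}

\maketitle

\section{Introduction and a formula for the Poisson structure $\pi_0$.}

Consider a real semi-simple Lie algebra with a Cartan decomposition,
$\fg_0=\fk_0+\fp_0$. Its complexification $\fg$ has the two real forms $\fg_0$
and $\fu=\fk_0+i\fp_0$, whose conjugations $\tau$ and $\theta$ commute. We lift
them to the simply connected group $G$ of $\fg$, and write $G_0$, $U$, $K_0$ for
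the connected subgroups corresponding to $\fg_0$, $\fu$, $\fk_0$. Put $X=U/K_0$,
with projection $p:U\to X$. An involution written as a superscript denotes its
fixed points, and dimensions are real unless stated otherwise.

As in \cite{FL}, fix a Borel subalgebra $\fb=\fh+\fn$ which is {\it Iwasawa}
relative to $\fg_0$. Here $\fn$ is the nilradical, $\fh=\ft+\fa$ is a Cartan
subalgebra stable under $\tau$ and $\theta$, with $\ft=\fh^\theta$ and
$\fa=i\ft$, and
\begin{equation}\label{eq_iwasawa}
\fg_0=\fk_0+\fa_0+\fn_0,\qquad \fa_0=\fa\cap\fg_0,\quad \fn_0=\fn\cap\fg_0,
\end{equation}
is an Iwasawa decomposition. The corresponding subgroups of $G$ are $T$, $A$,
$N$ and $B=TAN$, and $\Delta^+$ is the set of roots in $\fn$. Normalize root
vectors $E_\alpha$ and $E_{-\alpha}=-\theta(E_\alpha)$, $\alpha\in\Delta^+$, so
that the Killing form pairs them to $1$, and put
\[
X_\alpha=E_\alpha-E_{-\alpha},\qquad Y_\alpha=i(E_\alpha+E_{-\alpha}),\qquad
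\Lambda=\frac14\sum_{\alpha\in\Delta^+}X_\alpha\wedge Y_\alpha .
\]
The difference $\pi_U=\Lambda^r-\Lambda^l$ of the right and left invariant
extensions of $\Lambda$ is the standard Poisson structure on $U$ \cite{LW}. Foth
and Lu \cite{FL} study its projection $\pi_0$ to $X$, which also arises from a
construction of Evens and Lu \cite{EL}. We begin by computing it.

Let $\langle\,,\,\rangle$ be the imaginary part of the Killing form. It vanishes
on $\fu$ and on $\fg_0$, and puts $\fg_0/\fk_0$ in duality with $\fu/\fk_0$.
Translation by $u\in U$ identifies these two spaces with the cotangent and
tangent spaces of $X$ at $uK_0$. Using $G=ANU$, we regard $U$ as
$AN\backslash G$ and $X$ as $AN\backslash G/K_0$. Let
\[
P_u:\ \fg\longrightarrow\fu
\]
be the projection with kernel $\Ad_u^{-1}(\fa+\fn)$.

\begin{prop}\label{prop_formula}
The bi-vector field $\pi_U$ projects to a Poisson structure $\pi_0$ on $X$. At
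$uK_0$, contraction with $2\pi_0$ is the map $\fg_0/\fk_0\to\fu/\fk_0$ induced by
$P_u$. The symplectic leaf $L_u$ through $uK_0$ is the image in $X$ of the double
coset $ANuG_0$, and
\begin{equation}\label{eq_codim}
\codim L_u=\dim\big((\fa+\fn)\cap\Ad_u\fg_0\big).
\end{equation}
\end{prop}

\begin{proof}
For $\xi\in\fg$ and $x,y\in\fu$ write
$\iota_\xi(x\wedge y)=\langle\xi,x\rangle y-\langle\xi,y\rangle x$. Then
\[
2\iota_\xi\Lambda=P_e\xi-\tfrac12(\xi+\theta\xi),
\]
since both sides vanish on $\fu+\fa$, and both take the values
$-\frac12X_\alpha$ at $E_\alpha$ and $-\frac12Y_\alpha$ at $iE_\alpha$. The left
translate of $\pi_U(u)$ to $e$ is $\Ad_u^{-1}\Lambda-\Lambda$. As $\Ad_u$
preserves $\langle\,,\,\rangle$ and commutes with $\theta$, we get
\[
2\iota_\xi(\Ad_u^{-1}\Lambda-\Lambda)
=\Ad_u^{-1}P_e\Ad_u\xi-P_e\xi=P_u\xi-P_e\xi .
\]
If $\xi\in\fg_0$, then $P_e\xi\in\fk_0$ by (\ref{eq_iwasawa}). This gives the
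stated formula for $p_*\pi_U(u)$. The result depends only on $uK_0$, because
$P_{uk}=\Ad_k^{-1}P_u\Ad_k$ for $k\in K_0$. So $\pi_0$ is well defined, and it is
Poisson because $\pi_U$ is.

The map $P_u$ is also the infinitesimal right action of $\fg$ at the point $u$ of
$U=AN\backslash G$, for it is the identity on $\fu$ and kills the isotropy
algebra. Thus the images of the $G_0$-orbits under $p$ have the characteristic
spaces of $\pi_0$ as their tangent spaces. These images are connected immersed
submanifolds which partition $X$, so they are the leaves. Finally, $P_u(\fg_0)$
contains $\fk_0$ and $\dim\fu=\dim\fg_0$, so
$\codim L_u=\dim\fu/P_u(\fg_0)=\dim\ker(P_u|_{\fg_0})$.
\end{proof}

\begin{rem}
In \cite{FL} the leaves are identified by appeal to a general theorem on Poisson
homogeneous spaces \cite[Theorem 7.2]{Lu}. The computation above is a version of
that of Caine \cite[\S 2]{Ca}. For (\ref{eq_codim}) compare
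\cite[Lemma 2.2]{CP} and \cite[\S 2.3]{LY}.
\end{rem}

The leaves fall into families of $T$-translates, one for each $G_0$-orbit on the
flag manifold of $G$. The main theorem of Foth and Lu \cite[Theorem 3.5]{FL}
gives the dimension of the leaves in each family and the quotient of $T$ which
parameterizes them. It is restated as Theorem \ref{thm_main} below. Their proof
factors the isotropy group $G_0\cap u^{-1}Bu$ into three subgroups, and uses
commutation relations among three involutions of the root system, which are
checked case by case. Later, Pickrell \cite{Pi} parameterized the intersections
of the Cartan image of $X$ with the Birkhoff cells of $G$, and Caine \cite{Ca}
deduced from this a second description of the leaves; see also \cite{CP}. One
outcome of that work is that each leaf has exactly one point whose Cartan image
normalizes $T$.

We take this last fact as the starting point. The theorem needs only that a leaf
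has {\it at most} one such point, and this is immediate from uniqueness in the
Bruhat decomposition. The stabilizer of a leaf in $T$ is then the stabilizer of a
point, and the dimension follows from (\ref{eq_codim}) by counting roots. The
whole proof consists of Proposition \ref{prop_formula}, Lemmas \ref{lem_roots}
and \ref{lem_unique}, and the argument following Theorem \ref{thm_main}. It uses
no factorization of isotropy groups, no parameterization of cells, no
classification of orbits, and no case-by-case check. Besides the Iwasawa
decomposition and elementary properties of roots, we rely on two textbook facts:
\begin{itemize}
\item[(B)] $G$ is the disjoint union of the sets $NnN$, where $n$ runs through
the normalizer of $\fh$ in $G$ \cite[\S 8.3]{SpBook};
\item[(C)] an involutive automorphism of a compact simply connected Lie group has
a connected group of fixed points \cite[Ch.~VII, Theorem 8.2]{He}; in particular
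$U^\tau=K_0$.
\end{itemize}

The remaining statements of the paper are complements. They recover the
classification of the families and the results of \cite{FL} on leaves of largest
dimension and on invariant Poisson cohomology. They also show that the leaves,
proved contractible in \cite{FL}, are diffeomorphic to Euclidean spaces.

\section{Symplectic leaves, $G_0$-orbits, and the Bruhat decomposition.}

Let $Y$ be the manifold of Borel subalgebras of $\fg$. We identify it with
$B\backslash G$, and define $q:U\to Y$ by $q(u)=\Ad_u^{-1}\fb$. Let
$W=N_U(\ft)/T$ be the Weyl group, with length function $l$ and longest element
$w_0$. The {\it Cartan map} $\phi(g)=g\tau(g)^{-1}$ of $G$ satisfies
\begin{equation}\label{eq_phi}
\phi(bgg_0)=b\,\phi(g)\,\tau(b)^{-1},\qquad b,g\in G,\quad g_0\in G_0 .
\end{equation}
In the notation of \cite{FL}, put
\[
\cV=\{u\in U:\ \phi(u)\in N_U(\ft)\},\qquad V=T\backslash\cV/K_0 .
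\]
To $v=TuK_0\in V$ one attaches the element $\psi(v)=\phi(u)T$ of $W$, the
$G_0$-orbit $\cO(v)$ of $q(u)$ in $Y$, and the set
$\cS(v)=p(q^{-1}(\cO(v)))$. The last is the image of $BuG_0$ in $X$. Since $T$
normalizes $AN$, Proposition \ref{prop_formula} gives
\begin{equation}\label{eq_family}
tL_u=L_{tu}\quad (t\in T),\qquad \cS(v)=\bigcup_{t\in T}tL_u .
\end{equation}

The conjugation $\tau$ permutes the root spaces, acting on roots by
$(\tau\alpha)(x)=\alpha(\tau x)$ for $x\in\fa$. The black dots of the Satake
diagram of $\fg_0$ are the simple roots which vanish on $\fa_0$. Their
reflections generate a subgroup of $W$, whose longest element is denoted by
$w_b$.

\begin{lem}\label{lem_roots}
One has $\tau(\Delta^+)=w_b(\Delta^+)=w_bw_0(-\Delta^+)$.
\end{lem}

\begin{proof}
Take $x$ in the open chamber of $\fa_0$ defined by $\fn_0$. The root spaces with
$\alpha(x)>0$ span $\fn_0+i\fn_0\subset\fn$, so $x$ is dominant. The roots
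vanishing at $x$ are those vanishing on $\fa_0$, that is, those with
$\tau\alpha=-\alpha$. By dominance they form the subsystem generated by the black
dots. Both $\tau$ and $w_b$ exchange the positive and negative roots of this
subsystem. Both fix $x$, and so preserve the set $\{\alpha:\alpha(x)>0\}$ of the
other positive roots.
\end{proof}

By the lemma, $\tau(AN)$ is the conjugate of $AN$ by a representative of $w_b$.
The normalizer of $\fh$ in $G$ is $A\rtimes N_U(\ft)$. So a right translation
turns (B) into the disjoint union
\begin{equation}\label{eq_bruhat}
G=\bigsqcup_{m\in N_U(\ft)}AN\,m\,\tau(AN).
\end{equation}

\begin{lem}\label{lem_unique}
A symplectic leaf contains at most one point of $\cV/K_0$.
\end{lem}

\begin{proof}
Let $u,u'\in\cV$ with $u'\in ANuG_0$. By (\ref{eq_phi}), the elements $\phi(u)$
and $\phi(u')$ of $N_U(\ft)$ lie in the same piece of (\ref{eq_bruhat}), so they
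are equal. Hence $u^{-1}u'\in U^\tau=K_0$.
\end{proof}

This is all that Theorem \ref{thm_main} requires. In the rest of this section we
show that the sets $\cS(v)$ account for every leaf exactly once. We will use the
polar decomposition $G=U\exp(i\fu)$, and the fact that for $x,y\in\fg$,
\begin{equation}\label{eq_log}
e^x=e^y\ \text{ implies }\ x=y\quad
\text{if $\ad\,x$ and $\ad\,y$ have real eigenvalues,}
\end{equation}
as one sees by taking the principal logarithm of $\Ad_{e^x}$.

\begin{prop}\label{prop_section}
Every symplectic leaf meets $\cV/K_0$. Consequently $v\mapsto\cS(v)$ and
$v\mapsto\cO(v)$ are bijections from $V$ onto the set of $T$-orbits of leaves and
the set of $G_0$-orbits in $Y$. The set $V$ is finite.
\end{prop}

\begin{proof}
By (\ref{eq_phi}) and (\ref{eq_bruhat}), any $(AN,G_0)$ double coset contains an
element $g$ with $\phi(g)=e^{2x}m$, where $x\in\fa+\fn$ and $m\in N_U(\ft)$. The
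identity $\phi(g)=\tau(\phi(g))^{-1}$ reads
\[
e^{2x}m=\tau(m)^{-1}e^{-2\tau x}.
\]
So $m=\tau(m)^{-1}$ by (\ref{eq_bruhat}), and then $\Ad_m\tau x=-x$ by
(\ref{eq_log}). Therefore $\phi(e^{-x}g)=e^xme^{\tau x}=m$. Write $e^{-x}g=ue^y$
with $u\in U$ and $y\in i\fu$. Then $ue^y=m\tau(u)e^{\tau y}$, and uniqueness of
the polar decomposition gives $\phi(u)=m$ and $y\in\fg_0$. Thus
$u\in\cV\cap ANgG_0$.

With Lemma \ref{lem_unique}, this identifies $\cV/K_0$ with the set
$AN\backslash G/G_0$ of leaves, compatibly with $T$. Passing to $T$-orbits gives
the two bijections.

For finiteness, fix $m\in\phi(\cV)$ and put $\sigma(t)=m\tau(t)m^{-1}$ on $T$.
Every element of $\phi(\cV)\cap Tm$ is $sm$ with $s$ in the compact group
$\{s\in T:\sigma(s)=s^{-1}\}$. The action of $t\in T$ multiplies $s$ by
$t\sigma(t)^{-1}$, and these elements fill the identity component of that group.
Since $\phi$ is injective on $U/K_0$, the fibers of $\psi:V\to W$ are finite.
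\end{proof}

\begin{rem}
The finiteness and the classification of the $G_0$-orbits in $Y$ are classical
\cite{Wo,Ma}, and \cite{FL} takes the classification from \cite{RS}. Combining
the Cartan map with the Bruhat decomposition and extracting a square root is
Springer's method for algebraic involutions \cite{Sp}. The bijection between
leaves and points of $\cV/K_0$ appears, for another base point of $X$, in
\cite[\S\S 3--4]{Ca}, where it rests on the results of \cite{Pi}.
\end{rem}

\section{Dimensions and parameters of the symplectic leaves.}

For $v\in V$, the involution $\psi(v)\tau$ acts on $T$, $\ft$ and $\fa$. Put
\[
t(v)=\dim\ft^{\psi(v)\tau},\qquad a(v)=\dim\fa^{\psi(v)\tau}.
\]
Since this involution is conjugate linear on $\fh$ and $\fa=i\ft$, we have
$t(v)+a(v)=\dim T$.

\begin{thm}[Foth--Lu]\label{thm_main}
Let $v\in V$, and let $L$ be any symplectic leaf of $\pi_0$ in $\cS(v)$. Then

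1) $\dim L=\dim\cO(v)-\dim K_0+t(v)$, and
\[
\codim_XL=a(v)+l(\psi(v)w_bw_0),\qquad \codim_Y\cO(v)=l(\psi(v)w_bw_0);
\]

2) the map $t\mapsto tL$ induces a bijection from the torus $T/T^{\psi(v)\tau}$
onto the set of symplectic leaves in $\cS(v)$.
\end{thm}

\begin{proof}
By (\ref{eq_family}), $L=L_u$ for some $u\in\cV$ representing $v$. The
conjugation of $\fg$ with respect to $\Ad_u\fg_0$ is
\[
\sigma=\Ad_u\,\tau\,\Ad_u^{-1}=\Ad_{\phi(u)}\,\tau .
\]
It acts on $\ft$, $\fa$ and the roots as $\psi(v)\tau$, and its lift to $G$ acts
in the same way on $T$.

1) The three summands of $\fb\cap\sigma\fb=\ft\oplus\fa\oplus(\fn\cap\sigma\fn)$
are $\sigma$-stable. Taking fixed vectors, we obtain
\begin{equation}\label{eq_fixed}
\fb\cap\Ad_u\fg_0=\ft^\sigma\oplus\fa^\sigma\oplus(\fn\cap\sigma\fn)^\sigma .
\end{equation}
The last summand is a real form of $\fn\cap\sigma\fn$. By Lemma \ref{lem_roots},
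its dimension is
\[
|\Delta^+\cap\psi(v)\tau(\Delta^+)|=|\Delta^+\cap\psi(v)w_bw_0(-\Delta^+)|
=l(\psi(v)w_bw_0).
\]
Call this number $\ell$. The last two summands of (\ref{eq_fixed}) make up
$(\fa+\fn)\cap\Ad_u\fg_0$, so $\codim_XL=a(v)+\ell$ by (\ref{eq_codim}). The
whole of (\ref{eq_fixed}) is conjugate to the isotropy algebra of $q(u)$ in
$\fg_0$, so
\[
\dim\cO(v)=\dim\fg_0-t(v)-a(v)-\ell .
\]
The other two formulas follow, because
$\dim\fg_0=\dim X+\dim K_0=\dim Y+\dim T$.

2) By (\ref{eq_family}), $T$ is transitive on the leaves in $\cS(v)$. For
$t\in T$, both $u$ and $tu$ lie in $\cV$. Hence, by Lemma \ref{lem_unique},
\[
tL=L\iff tuK_0=uK_0\iff u^{-1}tu\in U^\tau\iff\sigma(t)=t .
\]
So the stabilizer of $L$ is $T^{\psi(v)\tau}$.
\end{proof}

The decomposition (\ref{eq_fixed}) also determines the leaves as manifolds. In
the next two proofs we keep the notation $L=L_u$, $\sigma$, $\ell$, which applies
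to every leaf by Proposition \ref{prop_section}. We also fix $z\in\fa$ with
$\alpha(z)>0$ for all $\alpha\in\Delta^+$.

\begin{cor}\label{cor_cell}
Every symplectic leaf of $\pi_0$ is diffeomorphic to a Euclidean space.
\end{cor}

\begin{proof}
Put $G_1=uG_0u^{-1}$, $K_1=uK_0u^{-1}$ and $S=AN\cap G_1$. Then
$L\cong S\backslash G_1/K_1$ by Proposition \ref{prop_formula}. If $e^x\in S$
with $x\in\fa+\fn$, then $x=\sigma x$ by (\ref{eq_log}). So $S$ is connected, and
$S=\exp(\fa^\sigma)N'$ with $N'=\exp\big((\fn\cap\sigma\fn)^\sigma\big)$.

Since $\fa^\sigma\subset\Ad_u\fp_0$, there is an Iwasawa decomposition
$G_1=A_1N_1K_1$ with $\exp(\fa^\sigma)\subset A_1$ and with $z+\sigma z$ in the
closed positive chamber. The eigenvalues of $\ad(z+\sigma z)$ on
$\fn\cap\sigma\fn$ are positive, so $N'\subset N_1$. Writing
$A_1=\exp(\fa^\sigma)\times A'$ and $A_1N_1=\exp(\fa^\sigma)N_1A'$, we find
\[
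L\cong S\backslash A_1N_1\cong(N'\backslash N_1)\times A' .
\]
Here $A'$ is a vector group, and the quotient of a simply connected nilpotent Lie
group by a closed connected subgroup is a Euclidean space \cite[\S 1.2]{CG}.
\end{proof}

\begin{cor}\label{cor_open}
The smallest codimension of a leaf is $d=\rank U-\rank K_0$, and it is attained
in $\cS(v)$ exactly when $\cO(v)$ is open. In particular, open leaves exist
exactly when $\fg_0$ has a compact Cartan subalgebra. There is then one for each
open $G_0$-orbit in $Y$, and it is diffeomorphic to $G_0/K_0$.
\end{cor}

\begin{proof}
As $\ft^\sigma$ is an abelian subalgebra of $\Ad_u\fk_0$, we have
$t(v)\le\rank K_0$, and so $\codim L\ge d+\ell$. The orbit $\cO(v)$ is open
exactly when $\ell=0$, and this happens for some $v$ because $V$ is finite. In
that case $\sigma(\Delta^+)=-\Delta^+$, so $\ft^\sigma$ contains the regular
element $i(z-\sigma z)$ and is maximal abelian in $\Ad_u\fk_0$. Thus
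$\codim L=d$. Finally, $\fg_0$ has a compact Cartan subalgebra exactly when
$d=0$. If $d=\ell=0$, then $T^\sigma=T$, so $\cS(v)$ is a single leaf, and the
group $S$ of the preceding proof is trivial.
\end{proof}

\begin{exam}
Take $\fg_0=\mathfrak{sl}(2,\R)$, with $\fb$ upper triangular. The Cartan map
identifies $X$ with the sphere of symmetric matrices in ${\rm SU}(2)$,
\[
\begin{pmatrix} a& ib\\ ib&\bar a\end{pmatrix},\qquad b\in\R,\quad |a|^2+b^2=1 .
\]
The set $\cV/K_0$ consists of the equator $b=0$ and the poles $b=\pm1$. On the
equator $\psi(v)=1$, so $a(v)=\ell=1$, and the leaves are points parameterized by
$T/\{\pm1\}$. At a pole $\psi(v)=w_0$, so $a(v)=\ell=0$, and the leaf is the open
hemisphere around that pole.
\end{exam}

\section{The Poisson differential on invariant multi-vector fields.}

The $U$-invariant Poisson cohomology of $X$ is the cohomology of the operator
$[\pi_0,\,\cdot\,]$ on $U$-invariant multi-vector fields, where the bracket is
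the Schouten bracket. In \cite[Theorem 4.2]{FL} it is computed through relative
Lie algebra cohomology, by means of \cite[Theorem 7.5]{Lu}. One can instead apply
directly the parity argument that \'E.~Cartan used for invariant forms.

\begin{thm}[Foth--Lu]
One has $[\pi_0,Q]=0$ for every $U$-invariant multi-vector field $Q$ on $X$.
Hence the invariant Poisson cohomology, the de Rham cohomology of $X$, and the
space of $G_0$-invariant forms on $G_0/K_0$ are isomorphic.
\end{thm}

\begin{proof}
Let $Q$ have degree $k$. The field $p_*\Lambda^r$ is a sum of products of
generators of the $U$-action, so $[p_*\Lambda^r,Q]=0$. The field
$\Pi=p_*\Lambda^r-\pi_0=p_*\Lambda^l$ is invariant. The diffeomorphism of $X$
induced by $\tau$ preserves invariance, and has differential $-1$ at the fixed
point $eK_0$. It therefore multiplies invariant fields of degree $j$ by $(-1)^j$.
It also preserves brackets, so it multiplies $[\Pi,Q]$ both by $(-1)^{k+1}$ and
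by $(-1)^{k+2}$. Thus $[\Pi,Q]=0$, and $[\pi_0,Q]=0$.

The invariant Poisson cohomology is therefore $(\wedge^\bullet i\fp_0)^{K_0}$.
The Killing form identifies this space with the invariant forms on $G_0/K_0$, and
also with those on $X$. By Cartan's theorem for compact symmetric spaces, each de
Rham class of $X$ contains exactly one invariant form, and all invariant forms
are closed.
\end{proof}

\end{document}
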